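\documentclass[a4paper]{jpconf}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pf}{\noindent{\it Proof.}\ }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}
\title{Heterogeneity threshold of the random $K$-satisfiability problem: Exact pair entropy and critical behavior at large $K$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The solution space of the random $K$-satisfiability ($K$-SAT) problem has been predicted to become heterogeneous at a constraint density $\alpha_{cm}$, where the entropy $s(q)$ of solution pairs with overlap $q$ stops being concave. The prediction rests on numerical solutions of cavity equations at small $K$. We prove that this transition occurs for every sufficiently large $K$. We determine $s(q)$ exactly at all overlaps, including its non-concave part, for densities up to $r_02^K$ with any fixed $r_0<\frac12\ln2$. Concavity is lost at the single density
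\[
\alpha_{cm}=\frac{2^K-2}{K}\Bigl(1-\frac1K\Bigr)^{-K}+\frac{2K-1}{K(K-1)}+O\bigl(K^C2^{-K}\bigr).
\]
The peak overlap susceptibility diverges as $(\alpha_{cm}-\alpha)^{-1}$ and the overlap jump opens as $(\alpha-\alpha_{cm})^{1/2}$, with amplitudes that we compute. We also locate the density at which $s(q)$ acquires a second maximum. Contrary to the original picture, it lies strictly beyond the clustering transition.
\end{abstract}

\section{Introduction}

An instance of the random $K$-satisfiability ($K$-SAT) problem has $N$ spins $\sigma_i=\pm1$ and $M=\lfloor\alpha N\rfloor$ independent constraints. Constraint $a$ picks a uniformly random set $\partial a$ of $K$ variables and independent fair signs $J_a^i$. Its energy is
\begin{equation}
E_a=\prod_{i\in\partial a}\frac{1-J_a^i\sigma_i}{2}\ .
\end{equation}
The configurations at which every $E_a$ vanishes make up the solution space $\mathcal S$. The cavity method predicts that $\mathcal S$ splits into clusters at a density $\alpha_d$, and later condenses on a few of them \cite{Krzakala}.

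Zhou \cite{Zhou-review,Zhou-crit} argued that an earlier transition takes place at a density $\alpha_{cm}<\alpha_d$. There the entropy $s(q)$ of solution pairs with overlap $q$ becomes non-concave, so that two coupled solutions undergo a first-order transition of the kind studied by Franz and Parisi \cite{FP}. Solving the replica-symmetric cavity equations numerically, he obtained $\alpha_{cm}(3)=3.7497$ and $\alpha_{cm}(4)=8.4746$. He cautioned that replica symmetry might be insufficient above $\alpha_{cm}$. For the related $3$-XORSAT problem, Zhou and Wang \cite{ZW} did find it broken at intermediate overlaps. They also stressed that the annealed entropy, being only an upper bound, cannot decide whether $s(q)$ is concave.

Much of the remaining phase diagram is now rigorous for large $K$. Wang, Yin, Yu and Zhang \cite{WYYZ} located $\alpha_d$ and proved connectivity of the solution space below it. He, Li and Yang \cite{HLY} located the condensation transition and proved the Bethe formula for $N^{-1}\ln|\mathcal S|$ below it. Their result fixes two points of the curve $s(q)$, its maximum and its end point $q=1$. For other overlaps, Daud\'e, M\'ezard, Mora and Zecchina \cite{DMMZ} used moment bounds to study whether solution pairs exist. To our knowledge, neither the whole curve nor the existence of $\alpha_{cm}$ has been established for any $K\ge3$.

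In this paper we establish both for all large $K$. We obtain $\alpha_{cm}$ up to an exponentially small additive error, together with the critical behavior. The leading order, $e2^K/K$, is a scale that also appears in the cavity analysis of decimation \cite{RTS}.

The main obstacle is that the cavity recursion at a fixed binding field is marginal at the critical point and unstable on the non-concave branch. We remove the instability by dividing the weight of each pair by its probability of satisfying the formula. This is a generalized canonical ensemble in the sense of Ref.~\cite{CETT}, and in it the recursion contracts at every overlap. Proofs of replica symmetry by cavity contraction go back, for $K$-SAT, to Talagrand \cite{Talagrand} and Panchenko \cite{Panchenko}. Combining such a recursion with an exponential bound on atypical overlaps, while constraints are added one at a time, is also the strategy of Ref.~\cite{HLY} for a single copy. We use as well the pinning argument of Refs.~\cite{Montanari,CKPZ}. All the estimates that we need are proved below.

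The results are stated in the next section. Section~\ref{sec:fixed} analyzes the cavity recursion, Section~\ref{sec:cost} controls the effect of one hard constraint, and Section~\ref{sec:rs} derives the pair entropy. Its shape is determined in Section~\ref{sec:shape}, and Section~\ref{sec:conclusion} discusses what remains open.

\section{Pair entropy and the heterogeneity threshold}
\label{sec:results}

The overlap of two configurations is $q(\vec\sigma^1,\vec\sigma^2)=N^{-1}\sum_i\sigma_i^1\sigma_i^2$. They agree on a fraction $t=(1+q)/2$ of the variables. Let $\mathcal N(q)$ count the ordered solution pairs with overlap $q$. As in Ref.~\cite{Zhou-review}, the partition function at binding field $x$ is
\begin{equation}
Z(x)=\sum_q\mathcal N(q)\,e^{Nxq}\ .
\end{equation}
We write
\[
r=2^{-K}\alpha,\qquad d=K\alpha,\qquad p(t)=2^{-K}(2-t^K),\qquad H(t)=-t\ln t-(1-t)\ln(1-t).
\]
The letter $C$ denotes absolute constants, and $\tO(y)$ denotes a quantity bounded in modulus by $K^Cy$. The limit $N\to\infty$ is always taken at fixed $K$.

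In a pair of configurations each variable has a state $\tau=(\sigma^1,\sigma^2)\in\Omega=\{\pm1\}^2$. Let $\pi$ be a law on probability vectors $\mu$ on $\Omega$. An \emph{input} is a vector $\mu\sim\pi$ together with an independent fair sign $J$. For an input put
\[
m_1=\mu(\sigma^1=-J),\qquad m_2=\mu(\sigma^2=-J),\qquad m_3=\mu(\sigma^1=\sigma^2=-J).
\]
A constraint with $K$ independent inputs is violated in at least one copy with probability
\begin{equation}
\label{eq:G}
G=\prod_{j=1}^K m_{1,j}+\prod_{j=1}^K m_{2,j}-\prod_{j=1}^K m_{3,j}\ .
\end{equation}
Let $g(\tau)$ be the same expression with the last vector replaced by the point mass at $\tau$. With $t_\pi=\E\mu(\sigma^1=\sigma^2)$,
\begin{equation}
\label{eq:means}
\E G=p(t_\pi),\qquad \E g(\tau)=2^{-K}\bigl(2-t_\pi^{K-1}\one\{\sigma^1=\sigma^2\}\bigr).
\end{equation}
For $\theta\in[0,1]$ let $\nu(\tau)$ equal $\theta/2$ if $\sigma^1=\sigma^2$ and $(1-\theta)/2$ otherwise. Take a Poisson number $D$, of mean $d$, of independent copies $g_a$ of $g$. Our cavity recursion sends $\pi$ to the law of
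\begin{equation}
\label{eq:rec}
\mu(\tau)=\frac{\nu(\tau)V(\tau)}{\sum_{\tau'}\nu(\tau')V(\tau')},\qquad
V(\tau)=e^{d\,\E g(\tau)}\prod_{a=1}^D\bigl[1-g_a(\tau)\bigr].
\end{equation}
The prefactor makes $\E V(\tau)=1$. By Eq.~(\ref{eq:means}), a fixed point solves the replica-symmetric equations of Ref.~\cite{Zhou-crit} at the field $x$ given by $2x=\ln[\theta/(1-\theta)]-rKt_\pi^{K-1}$.

Let $\pi_n$ be the $n$-th iterate of the recursion, starting from the point mass at $\nu$. We shall see that $\pi_n$ converges to a fixed point $\pi$, and that exactly one $\theta$ gives $t_\pi=t$. Expectation with inputs from that fixed point is written $\E_{\alpha,t}$.

\begin{theorem}
\label{th:entropy}
Fix $0<r_0<\frac12\ln2$. There is $K_0$ such that the following holds for $K\ge K_0$ and $0<\alpha<r_02^K$. For every sequence of attainable overlaps $q_N\to q\in(-1,1)$, the quantity $N^{-1}\ln\mathcal N(q_N)$ converges in probability to
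\begin{equation}
\label{eq:s}
s(q)=\ln2+H(t)+\int_0^\alpha\E_{\alpha',t}\ln(1-G)\,{\rm d}\alpha'\ .
\end{equation}
Moreover $s(q)=\ln2+H(t)+\alpha\ln[1-p(t)]+\tO(4^{-K})$, and $N^{-1}\ln Z(x)$ converges in probability to $\max_{q\in[-1,1]}[s(q)+xq]$ for every real $x$.
\end{theorem}

The constant $\frac12\ln2$ is optimal. For fixed $r>\frac12\ln2$ and large $K$, the expected number of solution pairs with $t\simeq1-(\ln K)/K$ is exponentially small in $N$.

Let $\overline q(x)$ be the maximizer of $s(q)+xq$, let $q_0=\overline q(0)$, and let $\chi(x)={\rm d}\overline q/{\rm d}x$.

\begin{theorem}
\label{th:shape}
In the setting of Theorem~\ref{th:entropy} the following statements hold.

{\rm(a)} There is a threshold
\begin{equation}
\label{eq:acm}
\alpha_{cm}=\frac{2^K-2}{K}\Bigl(1-\frac1K\Bigr)^{-K}+\frac{2K-1}{K(K-1)}+\tO(2^{-K})
\end{equation}
such that $s$ is strictly concave for $\alpha\le\alpha_{cm}$. For $\alpha>\alpha_{cm}$ the set $\{s''>0\}$ is a non-empty interval, and $\overline q(x)$ has exactly one jump, from $q_a$ to $q_b$, at a field $x^*>0$.

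{\rm(b)} At $\alpha_{cm}$ the function $s''$ has a single zero $q_{cm}$. This overlap and its field $x_{cm}=-s'(q_{cm})$ are
\[
q_{cm}=1-\frac2K+\tO(2^{-K}),\qquad x_{cm}=\frac12\Bigl[\ln(K-1)-\frac K{K-1}\Bigr]+\tO(2^{-K}).
\]
As $\alpha$ tends to $\alpha_{cm}$ from below and from above, respectively,
\begin{align}
\max_x\chi(x)&\sim\Bigl[\frac{4(K-1)}{K^2}+\tO(2^{-K})\Bigr]\frac{\alpha_{cm}}{\alpha_{cm}-\alpha}\ ,\label{eq:chi}\\
(q_b-q_a)^2&\sim\Bigl[\frac{96(K-1)}{K^3}+\tO(2^{-K})\Bigr]\frac{\alpha-\alpha_{cm}}{\alpha_{cm}}\ .\label{eq:jump}
\end{align}

{\rm(c)} There is a second threshold $\alpha_{nm}=(2^K/K)[\ln K+\ln\ln K+1+o_K(1)]$. The function $s$ is strictly decreasing on $[q_0,1]$ for $\alpha<\alpha_{nm}$, and has a second local maximum for $\alpha>\alpha_{nm}$.
\end{theorem}

To compare these thresholds with clustering, write $\alpha=(2^K/K)(\ln K+\ln\ln K+c)$. Theorems 1.1, 1.2 and 1.4 of Ref.~\cite{WYYZ}, which our proofs do not use, state the following for large $K$. The clustering point $\alpha_d$, defined by reconstruction, has $c=\gamma_*+o_K(1)$ with $\gamma_*\approx0.871$. For $c\le\gamma_*-(\ln\ln K)^{-1/16}$, with high probability almost all solutions are connected by single-spin flips. From $c=\ln(34/13)\approx0.961$ up to $\alpha=2^K(\ln2-1/\ln K)$, with high probability $\mathcal S$ shatters into parts of exponentially small relative size at linear mutual distance.

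Part (a) therefore gives a heterogeneous but connected phase, with $\alpha_d/\alpha_{cm}\sim(\ln K)/e$. Part (c) corrects the picture of Refs.~\cite{Zhou-review,ZW}, in which $s(q)$ becomes non-monotonic at $\alpha_d$. For fixed $\ln(34/13)\le c<1$ and large $K$, the solution space is already shattered while $s$ still decreases on $[q_0,1]$.

\section{Fixed point of the cavity recursion}
\label{sec:fixed}

In this section $K$ is large and $0\le\alpha\le2^K$. We write $\partial$ for the derivative in $\theta$. For a function on $[0,1]$, $\|\cdot\|_{(k)}$ is the largest essential supremum of the moduli of its derivatives of orders $0,\dots,k$. For a vector on $\Omega$, $\|\cdot\|$ is the $\ell^1$ norm. Put
\[
\psi_1(g)=\ln(1-g),\qquad\psi_2(g)=\psi_1(g)+g,\qquad\psi_3(g)=\psi_2(g)+g^2/2,
\]
and let $f_n(\theta,\alpha)=\E\psi_2(G)$ with inputs from $\pi_n$.

A sample $\mu\sim\pi_n$ is a function of $\theta$ and of a signed random tree of depth $n$, whose law does not depend on $\theta$. We can thus differentiate it in $\theta$. Let $\Lambda$ be the largest of the numbers $1/\mu(\sigma^b=\pm1)$, $b=1,2$, and $|\partial^k\mu(\tau)|^{1/k}$, $1\le k\le5$, $\tau\in\Omega$.

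\begin{lemma}
\label{lem:moments}
There is an absolute constant $C_0$ such that, for all $n$, $\theta$ and $\alpha$,
\begin{equation}
\label{eq:ind}
\E\Lambda^{120}\le C_0,\qquad \E m_b^2\le\tfrac14(1+1/K)\quad(b=1,2).
\end{equation}
Moreover $\|f_n-\psi_2\circ p\|_{(5)}=\tO(8^{-K})$.
\end{lemma}

\pf We prove Eq.~(\ref{eq:ind}) by induction on $n$, the case $n=0$ being clear. Assume it for the inputs. The moment bound justifies differentiating $\E g$ five times under the expectation.

For a set $U$ of seven random inputs put $\Pi_U=\prod_{j\notin U}m_{1,j}+\prod_{j\notin U}m_{2,j}\le2$, the products running over the other random inputs. The variable $2m_b-1$ is symmetric, so $\E m_b^3\le(1+3/K)/8$. Hence
\begin{equation}
\label{eq:Pi}
\E\Pi_U^2\le C4^{-K},\qquad\E\Pi_U^3\le C8^{-K}.
\end{equation}
A constraint holds in both copies if input $j$ satisfies it in the first and input $j'\ne j$ satisfies it in the second. Thus
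\begin{equation}
\label{eq:den}
(1-g)^{-1}\le\Lambda_j\Lambda_{j'}\qquad\hbox{for all }j\ne j'.
\end{equation}
We claim that, for $0\le k\le5$ and $l=1,2,3$,
\begin{equation}
\label{eq:key}
|\partial^k\psi_l(g)|\le C\sum_{|U|=7}\Pi_U^{\,l}\prod_{j\in U}\Lambda_j^{\max(k,1)}.
\end{equation}
To see this, expand by the chain and product rules. Each term is $\psi_l^{(i)}(g)$, with $i\le k$, times $i$ differentiated products from Eq.~(\ref{eq:G}). At most five inputs are differentiated. Let $U$ contain them and two further inputs, which we use in Eq.~(\ref{eq:den}). Each of the $i$ products supplies a factor $\Pi_U$. Also $g\le\Pi_U$ and
\[
|\psi_l^{(i)}(g)|\le Cg^{\max(l-i,0)}(1-g)^{-\max(i,1)}.
\]
This gives Eq.~(\ref{eq:key}). The same proof applies with $G$ in place of $g$.

The variable $\partial^k\ln V(\tau)$ is a constant plus a compound Poisson sum. Its mean is $d\,\E\partial^k\psi_2(g)$, and its cumulant of order $i\ge2$ is $d\,\E[\partial^k\psi_1(g)]^i$. By Eqs.~(\ref{eq:Pi}), (\ref{eq:key}) and independence of the inputs, all of these are $\tO(2^{-K})$ as long as $i\max(k,1)\le120$. So are the corresponding moments.

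Next let $u=\ln[V(\tau)/V(\tau')]$, $g=g(\tau)$ and $g'=g(\tau')$. The Poisson product formula gives
\[
\ln\E e^{120u}=d\,\E\Bigl[\Bigl(\frac{1-g}{1-g'}\Bigr)^{120}-1+120(g-g')\Bigr]=\tO(2^{-K}).
\]
The last step uses Eqs.~(\ref{eq:Pi}) and (\ref{eq:den}), since the bracket has modulus at most $C(g^2+g'^2)(1-g')^{-120}$. Each of the numbers $120/k$ is an even integer, so
\[
X=\sum_{\tau,\tau'}\Bigl\{\cosh(120u)-1+\sum_{k=1}^5\bigl(|\partial^ku|^2+|\partial^ku|^{120/k}\bigr)\Bigr\}
\quad\hbox{has}\quad\E X=\tO(2^{-K}).
\]

Let $\Lambda'$ be the largest of the numbers $e^{|u|}$ and $|\partial^ku|^{1/k}$. In Eq.~(\ref{eq:rec}), divide $V$ by one of its components and call the resulting denominator $z$. Since $z\ge\min V$, we have $\mu(\sigma^b=\pm1)\ge1/(2\Lambda')$. We also have $\nu V/z\le1$ and $V/z\le\Lambda'$. As $\nu$ is linear in $\theta$, these give $|\partial^k(\nu V)|/z\le C\Lambda'^k$. The output therefore satisfies $\Lambda\le C\Lambda'$, and so $\Lambda^{120}\le C_1(1+X)$ with $C_1$ independent of $C_0$. Taking $C_0=2C_1$ and $K$ large reproduces the first bound in Eq.~(\ref{eq:ind}).

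Now let $Q(\mu)$ be the average of $m_bm_{b'}$ over the sign $J$, where $b,b'\in\{1,2,3\}$. For $k\le5$, the quantity $\partial^k[Q(\mu)-Q(\nu)]$ is a fixed smooth function of $\theta$ and of the vector $\mathbf u$ of all $\partial^iu$, $0\le i\le5$. It vanishes at $\mathbf u=0$, and it differs from its linear part in $\mathbf u$ by at most $CX$. For $|\mathbf u|_\infty\le1$ this is Taylor's theorem. Otherwise $X\ge1$, and both the function and its linear part are bounded by $C(1+X)$. Since $\E\mathbf u=\tO(2^{-K})$,
\begin{equation}
\label{eq:Q}
\|\E Q(\mu)-Q(\nu)\|_{(5)}=\tO(2^{-K}).
\end{equation}
This gives the second bound in Eq.~(\ref{eq:ind}) and closes the induction.

Finally, $\E G^2$ is a signed sum of the nine powers $(\E m_bm_{b'})^K$, and $0\le Q(\nu)\le1/4$. Equation~(\ref{eq:Q}) then gives $\|\E G^2-p^2\|_{(5)}=\tO(8^{-K})$. By Eqs.~(\ref{eq:Pi}) and (\ref{eq:key}) the same bound holds for $\E\psi_3(G)$, and it plainly holds for $\psi_3\circ p$. The last assertion follows from $\psi_2(g)=\psi_3(g)-g^2/2$.
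\epf

The next lemma is the contraction estimate. It requires no lower bound on the entries of $\tilde\mu$, which will allow us to apply it to the unknown marginals of a finite formula.

\begin{lemma}
\label{lem:contract}
Let $(\tilde\mu,\mu)$ be a random pair of probability vectors with $\mu\sim\pi_n$ and $\E\tilde m_b^2\le0.3$ for $b=1,2$. Build $\tilde V$ and $V$ as in Eq.~(\ref{eq:rec}), each with its own prefactor, from the same $D$, the same signs and independent copies of the pair. Then
\[
\sum_\tau\E\bigl[\tilde V(\tau)/V(\tau)-1\bigr]^2\le\tfrac1{32}\,\E\|\tilde\mu-\mu\|^2.
\]
\end{lemma}

\pf Let $\delta^2=\E\|\tilde\mu-\mu\|^2\le4$ and $\xi=(\tilde g-g)/(1-g)$. Telescope each of the three products in $\tilde g-g$. In the term that contains $\tilde m_{b,j}-m_{b,j}$, apply Eq.~(\ref{eq:den}) to two inputs other than $j$. Independence gives $\E\xi^2\le CK^2\,0.3^K\delta^2$. Also $\E g^2\le C\,0.3^K$. The numbers $y_1=d\,\E(g\xi)$ and $y_2=d\,\E\xi^2$ therefore satisfy
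\[
|y_1|\le CK^2\,0.6^K\delta,\qquad y_2\le CK^3\,0.6^K\delta^2.
\]
The ratio $R=\tilde V/V$ equals $e^{d\,\E[(1-g)\xi]}\prod_a(1-\xi_a)$. The Poisson product formula gives $\E R=e^{-y_1}$ and $\E R^2=e^{-2y_1+y_2}$. Here the prefactors have cancelled the term $d\,\E\xi$, which need not be small compared with $\delta$. Hence $\E(R-1)^2\le C(y_1^2+y_2)$, which suffices for large $K$.
\epf

We also need a bound on the effect of normalization. For $R\ge0$ on $\Omega$, put $z=\sum\mu R$ and $\rho=\sum\mu|R-1|$, so that $|z-1|\le\rho$. If $z>0$, then
\begin{equation}
\label{eq:norm}
\|\mu R/z-\mu\|\le2\rho/\max(1,z).
\end{equation}
This follows from the triangle inequality, passing through $\mu R$ when $z\le1$ and through $\mu/z$ when $z>1$.

By Lemma~\ref{lem:contract} and Eq.~(\ref{eq:norm}), the squared quadratic Wasserstein distance between consecutive iterates shrinks by a factor $8$ at each step. So $\pi_n$ converges, uniformly in $(\theta,\alpha)$, to a law $\pi$. By Fatou's lemma its single-copy marginals are almost surely positive, and Lemma~\ref{lem:contract} with $\tilde\mu\sim\pi$ shows that it is a fixed point.

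Each $\pi_n$ is weakly continuous in $(\theta,\alpha)$, and Eq.~(\ref{eq:key}) bounds $\E\psi_2(G)^2$ uniformly. Hence $f_n$ converges to the continuous function $f=\E_\pi\psi_2(G)$. By Lemma~\ref{lem:moments} and the Arzel\`a--Ascoli theorem, $f$ has four $\theta$-derivatives, all jointly continuous in $(\theta,\alpha)$. Defining $F(\theta,\alpha)=\int_0^\alpha f(\theta,\alpha')\,{\rm d}\alpha'$, we obtain
\begin{equation}
\label{eq:f}
\|f-\psi_2\circ p\|_{(5)}=\tO(8^{-K}),\qquad\|f\|_{(5)}=\tO(4^{-K}),\qquad\|F\|_{(5)}=\tO(2^{-K}).
\end{equation}

\section{Entropic cost of a hard constraint}
\label{sec:cost}

From now on $\alpha\le r_02^K$, and $K$ is large in terms of $r_0$. We first work with a Poisson formula. Each of the $2^K\binom NK$ possible constraints occurs an independent Poisson number of times, with mean $\lambda=rN/\binom NK$. The constraints containing a given variable have total mean $d$.

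Write a pair of configurations as $\vec\tau\in\Omega^N$, and let $t(\vec\tau)$ be its fraction of agreeing variables. Let $\mathcal V(\vec\tau)$ be the set of possible constraints violated by at least one of its two copies. Then $|\mathcal V|=2\binom NK-\binom{Nt}K$, and $\vec\tau$ is a solution pair with probability $e^{-\lambda|\mathcal V|}$. Fix $\theta\in(0,1)$ and define
\begin{equation}
\label{eq:Xi}
w(\vec\tau)=e^{\lambda|\mathcal V(\vec\tau)|}\prod_i\nu(\tau_i),\qquad
\Xi(\mathcal A)=\sum_{\vec\tau\in\mathcal A\cap\mathcal S^2}w(\vec\tau),\qquad\Xi=\Xi(\Omega^N).
\end{equation}
Thus $\E\Xi=1$ and $\Xi\le e^{\alpha N}$. The Gibbs measure on $\mathcal A$ is proportional to $w$ on $\mathcal A\cap\mathcal S^2$. Averages in the Gibbs measure on $\Omega^N$ are written $\langle\cdot\rangle$. We call $\vec\tau$ and $\vec\tau'$ \emph{close} if a copy of one has overlap above $10^{-3}$ with a copy of the other.

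\begin{lemma}
\label{lem:spread}
There is $\eta>0$, depending only on $r_0$, such that for large $N$ the following holds with probability at least $1-e^{-\eta N}$. For every $\mathcal A$ with $\Xi(\mathcal A)\ge e^{-2\eta N}$, two independent Gibbs samples from $\mathcal A$ are close with probability at most $e^{-\eta N}$.
\end{lemma}

\pf The expected total weight of close pairs is the average of $\one\{\hbox{close}\}\,e^{\lambda|\mathcal V(\vec\tau)\cap\mathcal V(\vec\tau')|}$ over independent $\vec\tau,\vec\tau'\sim\nu^{\otimes N}$. Let $v$ be the largest of the four agreement fractions between a copy of $\vec\tau$ and a copy of $\vec\tau'$. The exponent is at most $r_0N\min(2,4v^K)$. Each copy is uniformly distributed, so a given value $v>v_0=(1+10^{-3})/2$ has probability at most $4e^{-N[\ln2-H(v)]}$.

Since $2r_0<\ln2$, there is $v_1\in(v_0,1)$ with $\ln2-H(v_1)>2r_0$. Let $7\eta$ be the smaller of $\ln2-H(v_1)-2r_0$ and $\frac12[\ln2-H(v_0)]$. Once $4v_1^K\le7\eta$, we have
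\[
\ln2-H(v)-r_0\min(2,4v^K)\ge7\eta\qquad\hbox{on }[v_0,1].
\]
By Markov's inequality, the weight of close pairs is at most $e^{-5\eta N}$ with the stated probability. Divide by $\Xi(\mathcal A)^2$.
\epf

A single hard constraint could remove nearly all the weight, and we must show that this is rare. Put $Y=\max\{\ln\Xi(\mathcal A),-\eta N\}$. The \emph{cost} of an extra restriction is the decrease of $Y$ that it causes. Costs lie between $0$ and $(\alpha+\eta)N$, and a stronger restriction costs at least as much as a weaker one.

\begin{lemma}
\label{lem:cost}
Let $\mathcal A=\Omega^N$. For large $N$, uniformly in $\alpha$, a fresh random constraint has mean square cost at most $13$.
\end{lemma}

\pf A \emph{block} is a restriction $\{\sigma_i^1=J,\ \sigma_{i'}^2=J'\}$ with $i\ne i'$. A \emph{system of level $n$} consists of two things. The first is a set $\mathcal A$ defined by $n$ fixed blocks on a set $U$ of $2n$ variables. The second is a Poisson formula whose means satisfy $\lambda_a\le\lambda$, with equality for the constraints that avoid $U$.

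Let $A_n$ be the supremum, over such systems, of the mean square cost of a random constraint of length $K-3$ avoiding $U$. Let $B_n$ be the corresponding supremum for a fixed block avoiding $U$. We bound each in terms of the other for $n\le N^{1/4}$.

The law of the formula has density at most $e^{2nd}$ with respect to the standard one. So the conclusion of Lemma~\ref{lem:spread} fails only with exponentially small probability. All costs vanish if $\Xi(\mathcal A)\le e^{-\eta N}$. Suppose then that the conclusion holds and that $\Xi(\mathcal A)>e^{-\eta N}$.

For independent uniform $i,i',J,J'$, the Gibbs probability of $\{\sigma_i^1=J,\ \sigma_{i'}^2=J'\}$ has mean $1/4$. Its second moment is the Gibbs average of $(1+q_1)(1+q_2)/16$, where $q_b$ is the overlap between the $b$-th copies of two samples. This is at most $(1.001)^2/16+o(1)$. By Chebyshev's inequality, at most a fraction $1/100$ of the blocks avoiding $U$ have probability below $1/8$. The others cost at most $\ln8$.

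A random constraint of length $K-3$ contains $k=\lfloor(K-3)/2\rfloor$ disjoint blocks, each of which satisfies it in both copies. Their joint law has density at most $2$ with respect to independent uniform blocks. If their costs are $\ell_1,\dots,\ell_k$, the squared cost of the constraint is at most $(\ln8)^2+\ell_1^2\prod_{j\ge2}\one\{\ell_j>\ln8\}$. Since $100^{1-k}\le10^{6-K}$,
\begin{equation}
\label{eq:An}
A_n\le5+2\cdot10^{6-K}B_n\ .
\end{equation}

Now fix a block avoiding $U$. Delete all constraints that meet its two variables, which cannot decrease $Y$. Imposing the block then divides $\Xi(\mathcal A)$ by exactly $4$, because $w$ is invariant under each flip $\tau_i\to-\tau_i$. Finally restore the deleted constraints at independent uniform times in $[0,1]$. At each time we have a system of level $n+1$. The cost of the block is at most $\ln4+\mathcal L$, where $\mathcal L$ is the total decrease of $Y$ during the restoration.

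Let $\ell_y(a)$ be the cost of constraint $a$ at time $y$. Split $\mathcal L$ into its compensator and a martingale. The total arrival rate is at most $2d$, so the Cauchy--Schwarz inequality and the martingale isometry give
\[
\E\mathcal L^2\le2(1+2d)\int_0^1\sum_a\lambda\,\E\,\ell_y(a)^2\,{\rm d}y\ ,
\]
where $a$ runs over the possible constraints that meet the block.

Those with four or more variables among the $2n+2$ restricted ones have total rate $O(N^{-9/4})$, so they contribute $o(1)$ to the sum. Each of the others costs no more than a uniformly chosen sub-constraint of length $K-3$ on unrestricted variables. After summation over $a$, that sub-constraint is uniformly distributed. Therefore
\begin{equation}
\label{eq:Bn}
B_n\le2(\ln4)^2+4(1+2d)(2dA_{n+1}+1).
\end{equation}

Since $d^2\le K^24^K$, Eqs.~(\ref{eq:An}) and (\ref{eq:Bn}) give $A_n\le6+A_{n+1}/2$ for large $K$. Iterating $\lfloor N^{1/4}\rfloor$ times and using $A_n=O(N^2)$, we find $A_0\le13$. A constraint of length $K$ costs no more than any of its sub-constraints.
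\epf

\section{Replica symmetry at every overlap}
\label{sec:rs}

Let $G_a=\langle\one\{a\in\mathcal V(\vec\tau)\}\rangle$, and let $\E_a$ be the uniform average over the possible constraints $a$.

\begin{lemma}
\label{lem:rs}
Fix $\alpha$, $\theta$ and a continuous function $\Phi$ on $[0,1]$. Then
\[
\one\{\Xi\ge e^{-\eta N}\}\,\bigl(|\E_a\Phi(G_a)-\E_\pi\Phi(G)|+|\langle t(\vec\tau)\rangle-t_\pi|\bigr)\to0
\]
in probability.
\end{lemma}

\pf Let $\mathcal F_j$ be the formula with the last $j$ variables and their constraints removed. It is a Poisson formula on $N-j$ variables, with the same $\lambda$ and with density at most $\alpha$. Define $\Xi_j$ and $\langle\cdot\rangle_j$ for it by Eq.~(\ref{eq:Xi}). Since $\Xi_j\le e^d\,\Xi_{j+1}$, the events $\mathcal E_j=\{\Xi_j\ge e^{-\eta N-jd}\}$ increase with $j$.

For a variable $i$ of $\mathcal F_j$, let $\mu_i^{(n)}$ be the result of $n$ levels of Eq.~(\ref{eq:rec}) on its depth-$n$ neighborhood. We start from $\nu$ and use the deterministic prefactors of $\pi_0,\dots,\pi_{n-1}$. If the neighborhood is not a tree, we set $\mu_i^{(n)}=\nu$. There are countably many signed trees, and their frequencies obey the usual law of large numbers. So the empirical law of the $\mu_i^{(n)}$ converges in probability to $\pi_n$ in total variation.

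Let $\mu_i^\omega$ be the Gibbs marginal of $\tau_i$ given $\omega=(\tau_1,\dots,\tau_k)$. Define
\[
\kappa(j,n)=\sup_{k\ge0}\ \limsup_{N\to\infty}\ \E\Bigl[\one_{\mathcal E_j}\,\frac1{N-j}\sum_i\bigl\langle\|\mu_i^\omega-\mu_i^{(n)}\|^2\bigr\rangle_j\Bigr]\le4\ .
\]
We shall prove that
\begin{equation}
\label{eq:kappa}
\kappa(j,n+1)\le\tfrac12\,\kappa(j+1,n).
\end{equation}
By exchangeability, on the left it suffices to consider the variable $o=N-j$. By Jensen's inequality the expectation does not decrease with $k$. We may therefore replace $k$ by a uniform $k'\in\{k,\dots,k+L-1\}$, and let $L\to\infty$ after $N\to\infty$.

\emph{Pinning.} Let $\mathcal H_k$ be the expectation of $\one_{\mathcal E_{j+1}}$ times the conditional Gibbs entropy, in $\mathcal F_{j+1}$, of $\tau_{k+1}$ given $\tau_1,\dots,\tau_k$. By exchangeability this is a non-increasing sequence in $[0,\ln4]$. Take $l$ distinct unpinned variables. The relative entropy of their joint conditional law, with respect to the product of their conditional marginals, has expectation $\sum_{i=0}^{l-1}(\mathcal H_{k'}-\mathcal H_{k'+i})$ on $\mathcal E_{j+1}$. Its average over $k'$ is at most $l^2(\ln4)/L$. By Pinsker's inequality, any bounded number of random variables are thus asymptotically independent given $\omega$. In particular $t(\vec\tau)$ concentrates given $\omega$.

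\emph{Adding the variable $o$.} Up to a total variation error $o(1)$, its constraints are Poisson in number with mean $d$, and have independent uniform neighbors and signs. They are independent of $\mathcal F_{j+1}$. Giving $o$ the state $\tau$ multiplies the weight of a configuration of $\mathcal F_{j+1}$ by $\nu(\tau)$ and by
\[
\exp\Bigl\{d\,2^{-K}\bigl[2-t(\vec\tau)^{K-1}\one\{\sigma^1=\sigma^2\}\bigr]+o(1)\Bigr\}\
\one\{\hbox{all constraints of $o$ hold}\}.
\]
Let $W^\omega(\tau)$ be the average of this last factor in $\langle\cdot\rangle_{j+1}$, given $\omega$. Let $\tilde V^\omega$ be built as in Eq.~(\ref{eq:rec}) from the marginals $\mu_i^\omega$ of the neighbors in $\mathcal F_{j+1}$. Its prefactor is that of the empirical law of all the $\mu_i^\omega$. Both $W^\omega$ and $\tilde V^\omega$ are bounded by $e^d$. By pinning and Eq.~(\ref{eq:means}),
\begin{equation}
\label{eq:WV}
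\E\bigl[\one_{\mathcal E_{j+1}}\langle\|W^\omega-\tilde V^\omega\|\rangle_{j+1}\bigr]\to0\ .
\end{equation}

Given $\mathcal F_{j+1}$, couple a uniform variable $i$ to a vector of exact law $\pi_n$, in such a way that this vector equals $\mu_i^{(n)}$ with probability $1-o(1)$. The coupling does not involve $\omega$. Use independent copies of it for the neighbors of $o$, and build $V$ and $\mu$ from these vectors by Eq.~(\ref{eq:rec}). Then $\mu=\mu_o^{(n+1)}$ with probability $1-o(1)$. Also $V$ is positive, and its law does not depend on $N$ or $L$.

\emph{Reweighting.} Put $R^\omega=W^\omega/V$, $z_\omega=\sum\mu R^\omega$ and $\rho_\omega=\sum\mu|R^\omega-1|$. In $\mathcal F_j$ we have exactly $\mu_o^\omega=\mu R^\omega/z_\omega$. The law of $\omega$ in $\mathcal F_j$ is its law in $\mathcal F_{j+1}$ multiplied by $z_\omega/\bar z$, where $\bar z=\langle z_\omega\rangle_{j+1}$. We claim that
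\begin{equation}
\label{eq:reweight}
\bigl\langle\|\mu_o^\omega-\mu\|^2\bigr\rangle_j\le\min\Bigl\{4,\ 16\Bigl\langle\sum_\tau[R^\omega(\tau)-1]^2\Bigr\rangle_{j+1}\Bigr\}.
\end{equation}
If $\bar z\ge1/2$, Eq.~(\ref{eq:norm}) bounds the left side by $8\langle\rho_\omega^2\rangle_{j+1}$. If $\bar z<1/2$, then $\langle\rho_\omega^2\rangle_{j+1}\ge(1-\bar z)^2\ge1/4$, and the trivial bound $4$ suffices.

The right side of Eq.~(\ref{eq:reweight}) is bounded, and $1/V$ is tight. By Eq.~(\ref{eq:WV}), replacing $W^\omega$ by $\tilde V^\omega$ changes its expectation on $\mathcal E_{j+1}$ by a vanishing amount. For the same reasons we may discard the values of $\omega$ whose Gibbs probability in $\mathcal F_{j+1}$ is below $e^{-\eta N/2}$, since there are at most $4^{k'}$ of them.

On $\mathcal E_{j+1}$, outside an event of vanishing probability, Lemma~\ref{lem:spread} applies to every remaining $\omega$. For $\tilde\mu=\mu_i^\omega$ with $i$ uniform, $\E\tilde m_b^2$ is the conditional Gibbs average of $(1+q_b)/4$, and so it is below $0.3$. Now fix $\mathcal F_{j+1}$ and $\omega$, and average over the constraints of $o$ by Lemma~\ref{lem:contract}. Since $16/32=1/2$, this proves Eq.~(\ref{eq:kappa}).

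It follows that $\kappa(0,n)\le4\cdot2^{-n}$. The pinning argument also applies to $\mathcal F_0$, and $G$ is Lipschitz in its inputs. So for a uniform $a$, the mean distance on $\mathcal E_0$ between $G_a$ and the value of Eq.~(\ref{eq:G}) at $(\mu_i^{(n)})_{i\in\partial a}$ has upper limit at most $2K2^{-n/2}$. The conditional law of this value, given the formula, tends to the law of $G$ under $\pi_n$. Letting $n\to\infty$ proves the claim about $G_a$. The claim about $\langle t(\vec\tau)\rangle$ follows from the case $k=0$.
\epf

\begin{lemma}
\label{lem:free}
$N^{-1}\ln\Xi\to F(\theta,\alpha)$ in probability.
\end{lemma}

\pf Treat the density $\alpha'$ as time, so that constraints arrive at rate $N$. Between arrivals $\ln\Xi$ grows at rate $N\E_aG_a$, because $w$ depends on $\lambda$. Let $\alpha_*$ be the first time at which $\ln\Xi\le-\eta N/2$, and let $\hat\alpha=\min(\alpha,\alpha_*)$. With $\ell_a$ the cost of constraint $a$,
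\[
Y(\hat\alpha)=N\int_0^{\hat\alpha}\E_a(G_a-\ell_a)\,{\rm d}\alpha'+\mathcal M\ .
\]
By Lemma~\ref{lem:cost}, the martingale term satisfies $\E\mathcal M^2\le13\alpha N$.

Fix $L$. Before $\alpha_*$ and for large $N$, we have $\min(\ell_a,L)=\min\{-\ln(1-G_a),L\}$, which is a continuous function of $G_a$. Lemma~\ref{lem:cost} bounds the mean truncation error by $13/L$. Lemma~\ref{lem:rs}, followed by $L\to\infty$, now gives
\[
\E\bigl[\one\{\alpha'<\alpha_*\}\,|\E_a(G_a-\ell_a)-f(\theta,\alpha')|\bigr]\to0
\]
for each $\alpha'$. These expectations are uniformly bounded. By dominated convergence, $Y(\hat\alpha)/N-F(\theta,\hat\alpha)\to0$ in probability.

For large $K$, Eq.~(\ref{eq:f}) gives $|F|<\eta/4$, since $\eta$ does not depend on $K$. On the event $\alpha_*\le\alpha$ we have $Y(\hat\alpha)/N\le-\eta/2$. This event therefore has vanishing probability, and the lemma follows.
\epf

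\noindent{\it Proof of Theorem~\ref{th:entropy}.} Let $T(\theta)=\theta+\theta(1-\theta)\partial F$. By Eq.~(\ref{eq:f}) this is an increasing diffeomorphism of $[0,1]$. Its inverse $\theta(t)$ satisfies $\|\theta(t)-t\|_{(3)}=\tO(2^{-K})$. Define
\begin{equation}
\label{eq:S}
S(t)=\inf_{0<\theta<1}\bigl\{\ln2-\alpha p(t)+F(\theta,\alpha)-t\ln\theta-(1-t)\ln(1-\theta)\bigr\}.
\end{equation}
The expression in braces has $\theta$-derivative $[T(\theta)-t]/[\theta(1-\theta)]$. So the infimum is reached at $\theta(t)$, as a limit if $t\in\{0,1\}$, and $S$ is continuous in $(t,\alpha)$.

A pair with agreement fraction $t$ has
\begin{equation}
\label{eq:w}
N^{-1}\ln w=t\ln\theta+(1-t)\ln(1-\theta)-\ln2+\alpha p(t)+O(1/N).
\end{equation}
We have $\mathcal N(2t-1)\,w\le\Xi$ for all $t$ at once. By compactness, finitely many values of $\theta$ approximate the infimum in Eq.~(\ref{eq:S}) uniformly in $t$. Lemma~\ref{lem:free} thus gives $N^{-1}\ln\mathcal N(2t-1)\le S(t)+o(1)$ with high probability, uniformly in $t$.

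For the lower bound, fix $t\in(0,1)$ and take $\theta=\theta(t)$. Tilting the Gibbs measure by $e^{yNt(\vec\tau)}$ shifts $\ln[\theta/(1-\theta)]$ by $y$. By Lemma~\ref{lem:free}, $N^{-1}\ln\langle e^{yNt(\vec\tau)}\rangle$ converges to the corresponding increment of $F-\ln(1-\theta)$. This increment has derivative $T(\theta)=t$ at $y=0$. Chernoff's bound then shows that $t(\vec\tau)$ concentrates at $t$. Comparing with Lemma~\ref{lem:rs}, we also get $t_\pi=T(\theta)$.

It remains to reach the exact overlap $q_N$. With high probability at least $e^{-d}N/2$ variables lie in no constraint. Given all other states, such a variable agrees in the two copies with probability bounded away from $0$ and $1$. So for some $c>0$, a Gibbs sample has with high probability at least $cN$ agreeing and $cN$ disagreeing isolated variables.

Fix $0<\delta<c$. By Eq.~(\ref{eq:w}), at least $e^{N[S(t)-O(\delta)]}$ solution pairs have this property and have agreement fraction within $\delta$ of $(1+q_N)/2$. Flipping at most $\delta N$ isolated spins in the second copy turns each of them into a solution pair with overlap $q_N$. This map is at most $e^{NH(\delta)}$ to one. Letting $\delta\to0$ gives $N^{-1}\ln\mathcal N(q_N)\to S(t)$. With the uniform upper bound, it also gives the limit of $N^{-1}\ln Z(x)$.

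A formula with exactly $\lfloor\alpha N\rfloor$ constraints can be coupled to lie, with high probability, between Poisson formulas of densities $\alpha\pm\delta$. Monotonicity of $\mathcal N$ and continuity of $S$ transfer both limits to it.

Finally, $S=\ln2+H(t)$ at $\alpha=0$. Stationarity in Eq.~(\ref{eq:S}) and Eq.~(\ref{eq:means}) give
\[
\partial_\alpha S=-p(t)+f(\theta(t),\alpha)=\E_{\alpha,t}\ln(1-G).
\]
So $S(t)$ is the function $s(q)$ of Eq.~(\ref{eq:s}). From Eq.~(\ref{eq:f}) and the bound on $\theta(t)-t$,
\begin{equation}
\label{eq:dS}
\|\partial_\alpha S-\ln(1-p)\|_{(2)}=\tO(8^{-K}).
\end{equation}
Integrating over the density gives the remaining estimate.
\epf

\section{Shape of the entropy curve}
\label{sec:shape}

We now prove Theorem~\ref{th:shape}. Primes denote derivatives in $t$. Differentiating Eq.~(\ref{eq:S}) gives
\begin{equation}
\label{eq:Sprime}
S'(t)=\ln\frac{1-t}t+rKt^{K-1}+\Delta(t),\qquad
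\Delta=\ln\frac{1+(1-\theta)\partial F}{1-\theta\,\partial F}\bigg|_{\theta=\theta(t)}.
\end{equation}
By Eq.~(\ref{eq:f}), $\|\Delta\|_{(3)}=\tO(2^{-K})$, and these three derivatives are jointly continuous in $(t,\alpha)$.

Put $\Gamma(t,\alpha)=1+t(1-t)S''(t)$, so that $S''$ has the sign of $\Gamma-1$. Let
\[
\beta(t)=K(K-1)t^{K-1}(1-t),\qquad\gamma(t)=t(1-t)[\ln(1-p)]''(t).
\]
Equations~(\ref{eq:Sprime}) and (\ref{eq:dS}) give
\begin{equation}
\label{eq:Gamma}
\|\Gamma-r\beta\|_{(2)}=\tO(2^{-K}),\qquad\partial_\alpha\Gamma=\gamma+\tO(8^{-K}),\qquad\Gamma=\alpha\gamma+\tO(4^{-K}).
\end{equation}
A direct expansion gives
\begin{equation}
\label{eq:gamma}
\gamma(t)=2^{-K}\beta(t)\Bigl[1+2^{-K}\Bigl(2-\frac{2K-1}{K-1}\,t^K\Bigr)\Bigr]+\tO(8^{-K}).
\end{equation}

\emph{Existence of the threshold.} The function $\beta$ satisfies $(\ln\beta)''\le-(K-1)$. Its maximum is $K/e_K$, attained at $t=1-1/K$, where $e_K=(1-1/K)^{-K}$. The set $\mathcal I=\{\beta\ge1/2\}$ is an interval on which $t=1-o_K(1)$.

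By Eq.~(\ref{eq:Gamma}), $\Gamma<1/2$ outside $\mathcal I$, and $\Gamma<1/2$ everywhere if $r\le1/K$. On $\mathcal I$ and for $r\ge1/K$ we have $r\beta\ge1/(2K)$. There
\begin{equation}
\label{eq:logc}
(\ln\Gamma)''=(\ln\beta)''+\tO(2^{-K})<-1,\qquad\partial_\alpha\Gamma>0\ .
\end{equation}
So $\max_{\mathcal I}\Gamma$ is continuous and strictly increasing in $\alpha$. It exceeds $1$ at $r=3/K$, and hence equals $1$ at exactly one density $\alpha_{cm}$.

Below this density $S''<0$ everywhere. At this density $S''$ vanishes at a single point $t_c$. Above it, strict log-concavity of $\Gamma$ shows that $S''>0$ on an interval $(t_-,t_+)\subset\mathcal I$, and that $S''<0$ outside its closure.

In the last case $S(t)+x(2t-1)$ has a unique maximum on each of $[0,t_-]$ and $[t_+,1]$, and no local maximum in between. The right maximum minus the left one increases strictly with $x$, from $-\infty$ to $+\infty$. It therefore vanishes at exactly one field $x^*$. On the right piece $S\le\ln2-r+o_K(1)$, whereas $S(1/2)=2\ln2-2r+o_K(1)$ is larger. So $x^*>0$.

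\emph{Location of the critical point.} By Eq.~(\ref{eq:Gamma}), $(\ln\Gamma)'=\tO(2^{-K})$ at $t=1-1/K$. Equation~(\ref{eq:logc}) then gives $t_c=1-1/K+\tO(2^{-K})$, and so $\beta(t_c)=K/e_K+\tO(4^{-K})$. By Eqs.~(\ref{eq:Gamma}) and (\ref{eq:gamma}), the condition $\Gamma(t_c,\alpha_{cm})=1$ reads
\[
\alpha_{cm}\,2^{-K}\frac K{e_K}\Bigl[1+2^{-K}\Bigl(2-\frac{2K-1}{(K-1)e_K}\Bigr)\Bigr]=1+\tO(4^{-K}).
\]
This is Eq.~(\ref{eq:acm}). The values of $q_{cm}=2t_c-1$ and of $x_{cm}=-S'(t_c)/2$ follow, the latter from Eq.~(\ref{eq:Sprime}).

\emph{Critical behavior.} Now fix $K$ and let $\alpha\to\alpha_{cm}$. Let $t_\alpha$ maximize $\Gamma$, so that $t_\alpha\to t_c$, and put $\epsilon=\Gamma(t_\alpha,\alpha)-1$. Continuity of $\partial_\alpha\Gamma$ and Eq.~(\ref{eq:Gamma}) give
\[
\epsilon\sim\bigl[1+\tO(4^{-K})\bigr]\frac{\alpha-\alpha_{cm}}{\alpha_{cm}}\ .
\]
Equation~(\ref{eq:logc}) gives the curvature $c_K=-\Gamma''(t_c,\alpha_{cm})=K^3/(K-1)+\tO(2^{-K})$.

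Below the threshold, $x=-S'(t)/2$ implies $\chi=4t(1-t)/(1-\Gamma)$. Its maximum is asymptotic to $4t_c(1-t_c)/|\epsilon|$, which is Eq.~(\ref{eq:chi}).

Above the threshold, the two maximizers $t_a<t_b$ at $x^*$ share a tangent line. Equivalently,
\[
\int_{t_a}^{t_b}S''\,{\rm d}t=\int_{t_a}^{t_b}(t-t_\alpha)S''\,{\rm d}t=0\ .
\]
Both tend to $t_c$, because they enclose $t_\alpha$ and $S$ is strictly concave at $\alpha_{cm}$. Substitute $t=t_\alpha+v\sqrt{2\epsilon/c_K}$. Uniformly on $[t_a,t_b]$,
\[
t_c(1-t_c)S''=\epsilon\bigl[1-v^2+o(1+v^2)\bigr].
\]
The interval contains $(t_-,t_+)$, so $v_a\le-1+o(1)$ and $v_b\ge1-o(1)$. The first integral condition keeps $v_a$ and $v_b$ bounded. Every limit point then satisfies
\[
v_a^2+v_av_b+v_b^2=3,\qquad(v_b^2-v_a^2)(2-v_a^2-v_b^2)=0\ .
\]
Since $v_av_b<0$, the only solution is $v_b=-v_a=\sqrt3$. Hence $(q_b-q_a)^2\sim96\epsilon/c_K$, which is Eq.~(\ref{eq:jump}).

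\emph{Loss of monotonicity.} On $[0,3/4]$ the function $S$ is strictly concave, and $S'(3/4)<0$. This interval contains the global maximum. On $[3/4,1)$, Eq.~(\ref{eq:dS}) gives $\partial_\alpha S'>0$, while $S'\to-\infty$ as $t\to1$. So $\max_{t\ge3/4}S'$ is continuous and strictly increasing in $\alpha$. A second local maximum exists exactly when it is positive. By Eq.~(\ref{eq:Sprime}), it vanishes at
\[
\alpha_{nm}=\frac{2^K}K\bigl[1+\tO(2^{-K})\bigr]\min_{3/4\le t<1}t^{1-K}\ln\frac t{1-t}\ .
\]

Put $t=1-y/K$. For $y\le1$ the function being minimized equals $[1+O(1/K)]\,e^y(\ln K-\ln y)$, and
\[
e^y(\ln K-\ln y)\ge\ln K+y\ln K-\ln y\ge\ln K+\ln\ln K+1\ .
\]
Equality holds up to $o_K(1)$ at $y=1/\ln K$. For $1\le y\le\sqrt K$ the function is at least $[e/2-o_K(1)]\ln K$, and for larger $y$ it is at least $e^{\sqrt K/2}$. This proves part (c) and completes the proof of Theorem~\ref{th:shape}.
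\epf

\section{Conclusion and discussions}
\label{sec:conclusion}

For large $K$, the heterogeneity transition proposed in Refs.~\cite{Zhou-review,Zhou-crit} is a sharp transition of typical formulas with hard constraints. It occurs near $e2^K/K$, below the clustering density by a factor of order $\ln K$, and its critical exponents have their mean-field values. The replica-symmetric formula for the pair entropy remains exact on the non-concave branch, which no binding field can select. It also remains exact far into the clustered phase. The second maximum of $s(q)$ does not signal clustering. To the order computed here, $\alpha_{nm}$ coincides instead with the rigidity threshold of Ref.~\cite{WYYZ}.

Several questions are left open. We have not estimated $K_0$, and the proof does not reach $K=3$ or $K=4$, where the published values of $\alpha_{cm}$ remain predictions. We have used the original definition of heterogeneity, through the concavity of $s(q)$, and have not constructed a partition of the solution space into communities. Finally, the pairs counted by $s(q)$ need not consist of typical solutions. The Franz--Parisi potential around a typical solution is a different function, and its own concavity threshold is not determined here.

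\end{document}
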